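# Mordell–Weil groups in towers of rational function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a nonconstant semistable elliptic curve over $\mathbb C(t)$ has finitely generated Mordell–Weil group over the tower obtained by iterating any lift of Frobenius of prime degree at least 37.

**Contents.** 1. Introduction. 2. Basic properties of Frobenius lifts. 3. Elliptic logarithms. 4. Local estimates. 5. Proof of the main theorem.

## 1. Introduction

Let $E$ be an elliptic curve over $K_0=\mathbb C(t)$ with nonconstant $j$-invariant, and let $K_0\subset K_1\subset\cdots$ be a tower of finite extensions. Each group $E(K_n)$ is finitely generated. Do the ranks stay bounded? If they do, is the union of these groups finitely generated? The bound given by Hodge theory grows like $[K_n:K_0]$, so it does not decide either question.

For abelian towers with finitely many branch points the answer was found recently:

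**Theorem 1** ([MW]). *Let $K$ be the function field of a complex curve and $A/K$ an abelian variety with zero geometric trace. Then $A$ has finitely generated Mordell–Weil group over the maximal abelian extension of $K$ unramified outside a given finite set.*

It is an open question whether the rank stays bounded in every tower of *rational* function fields; see [MW, §6], and [U1] for background. The basic examples of such towers come from iteration. Given a rational function $f$, put
$$K_n=\mathbb C(t_n),\qquad t_0=t,\qquad f(t_n)=t_{n-1},\qquad K_\infty=\bigcup_n K_n .$$
For $f=z^p$ this is a Kummer tower, covered by Theorem 1. Already for $f=z^p+1$ the tower is not Galois and has infinitely many branch points.

Let $p$ be a prime. We call $f\in\mathbb C(z)$ a *Frobenius lift* of degree $p$ if, for some embedding of its coefficients in $\mathbb C_p$, it is given by integral forms of degree $p$ congruent to $[X^p:Y^p]$ modulo $p$. In this paper we answer the question for these maps and for semistable curves:

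**Theorem 2.** *Let $E/\mathbb C(t)$ be a semistable elliptic curve with nonconstant $j$-invariant, and let $f$ be a Frobenius lift of degree $p\ge 37$. Then $E(K_\infty)$ is finitely generated. In particular, $E(K_n)$ is independent of $n$ for large $n$.*

The bound on $p$ does not depend on $E$. Nothing is assumed about the reduction of $E$ modulo $p$, or about the position of its singular fibers relative to the critical orbits of $f$. Both $E$ and $f$ may be defined over $\bar{\mathbb Q}$.

**Corollary 3.** *Let $E$ be as above and $c\in\mathbb C$. For all but finitely many primes $p$, the group $E(K_\infty)$ attached to $f=z^p+c$ is finitely generated. If $c$ is an algebraic integer, this holds for every $p\ge37$.*

Indeed, $z^p+c$ is a Frobenius lift as soon as $c$ is integral under some embedding of $\mathbb Q(c)$ in $\mathbb C_p$.

Before Theorem 1, boundedness was known in several situations:

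- Kummer towers, for special classes of curves (Shioda [Sh], Stiller [St], Fastenberg [F], Berger [B]);
- certain $p$-adic Lie towers, under conditions on the associated Galois representations (Ellenberg [E]);
- very general curves of height at least three, which have no nonzero point over any rational extension (Ulmer [U2]).

Theorem 2 does not settle the question for arbitrary rational towers. Our argument also does not treat curves with additive fibers.

## 2. Basic properties of Frobenius lifts

### 2.1. Definition

An embedding of a finitely generated subfield of $\mathbb C$ in $\mathbb C_p$ extends to an isomorphism $\mathbb C\simeq\mathbb C_p$. We therefore work over $\mathbb C_p$, with ring of integers $\mathcal O$, and assume $p\ge5$. Analytic spaces are taken in the sense of Berkovich [Be]; for functions on discs and annuli see [FvdP, Ch. 2]. A *principal unit* is a function $u$ with $|u-1|<1$ everywhere.

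We give $\mathbb P^1$ the chordal metric and use the two charts $|z|\le1$ and $|1/z|\le1$. Unless it is called open, a *disc* is a closed disc $D(b,\rho)$ of radius $\rho<1$. Three radii are fixed throughout:
$$\varpi=|p|^{1/(p-1)},\qquad r_1=\varpi^{1/p},\qquad R=\varpi^{2/p^2}.$$
They satisfy $\varpi<r_1<R<1$.

Let $f$ be a Frobenius lift. It preserves each chart, and there it has the form $z^p+p\,h(z)$ with $h\in\mathcal O\langle z\rangle$. Thus
$$f(z+y)-f(z)=y^p+p\,y\,\gamma(z,y),\qquad \gamma\in\mathcal O\langle z,y\rangle. \tag{2.1}$$
The left side has absolute value $|y|^p$ if $|y|>\varpi$, and at most $|p||y|$ otherwise. This has the following consequences, over any complete extension of $\mathbb C_p$:

1. Every fiber of $f$ has diameter at most $\varpi$.
2. If $\rho>\varpi$, then $D(b,\rho)$ is the full preimage of $D(f(b),\rho^p)$.
3. For fixed $\rho<1$, the radius of $f^n(D(b,\rho))$ tends to zero, uniformly in $b$.

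Here $f^n$ denotes the $n$th iterate.

Put $g(z)=\gamma(z,0)=f'(z)/p=z^{p-1}+h'(z)$. Its reduction is nonzero, because $z^{p-1}$ is not a derivative in characteristic $p$. By Weierstrass preparation, $|g(z)|=\prod|z-c|$, where $c$ runs over the critical points in the chart, with multiplicity. Hence there is a finite union $Z$ of discs such that
$$|g(z)|>R\qquad\text{for } z\notin Z. \tag{2.2}$$

### 2.2. Fibers away from the critical points

**Lemma 4.** *Let $D=D(b,\rho)$ with $R\le\rho<|g(b)|$. Then $f:D\to f(D)$ is an étale Galois covering of degree $p$. Every nontrivial deck transformation has the form*
$$\sigma z=z+\pi\cdot(\text{principal unit}),\qquad \pi\in\mathbb C_p,\quad |\pi|=\varpi\,|g(b)|^{1/(p-1)}.$$
*In particular $\varpi^2<|\pi|\le\varpi$, and $f$ is injective on $D(b,\varpi^2)$.*

*Proof.* Choose $\pi_0$ with $\pi_0^{p-1}=-p\,g(b)$. By (2.1), the other points in the fiber through $z$ are the points $z+\pi_0Y$ with
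$$Y^{p-1}=\gamma(z,\pi_0Y)/g(b).$$
The right side is a principal unit on $D\times\{|Y|\le1\}$. Hensel's lemma gives $p-1$ analytic solutions $Y(z)$, congruent to the distinct $(p-1)$st roots of unity. ∎

### 2.3. Iterated preimages

Call $a\in\mathbb P^1$ *exceptional* if it belongs to a periodic cycle along which $f$ is totally ramified. The next lemma is an elementary quantitative case of the equidistribution of preimages (cf. [FRL]).

**Lemma 5.** *If $a$ is not exceptional, there are $C>0$ and $\theta<1$ such that, for every $m$, at most $C\theta^mp^m$ points of $f^{-m}(a)$ lie in $Z$, counted with multiplicity.*

*Proof.* It is enough to treat one disc $D$. Its residue class lies in $\mathbb P^1(\bar{\mathbb F}_p)$, so it is periodic under Frobenius, say of period $k$. By Property (3), for $z\in D$ the sequence $f^{km}(z)$ converges to a periodic point, and the discs $f^m(D)$ converge to the cycle of this point.

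The number to be estimated is at most the product of the degrees of $f$ on $D,f(D),\dots,f^{m-1}(D)$. All but boundedly many of these degrees are at most the ramification index at the corresponding point of the cycle. If one of those indices is less than $p$, the estimate follows. Otherwise $a$ is not in the cycle, and $a\notin f^m(D)$ for large $m$. ∎

Fix a finite set $\Sigma\subset\mathbb P^1$ and put $S_n=f^{-n}(\Sigma)$, for $n\ge2$. Let $\mathcal D_n$ be the set of discs of radius $R$ that meet $S_n$. These discs are pairwise disjoint. For any disc $D$, write $N(D)$ for the number of distinct points of $S_n\cap D$.

**Definition 6.** A disc $D\in\mathcal D_n$ is *regular* if it contains a point $b\in S_n$ such that

- $|g(b)|>R$ and $|g(f(b))|>R$;
- $S_n\cap D$ is the fiber of $f^2$ through $b$.

By Property (2), a disc of radius $R$ is a union of fibers of $f^2$. By Lemma 4, a regular disc has $N(D)=p^2$. Hence
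$$\#\{\text{regular discs in }\mathcal D_n\}\le|\Sigma|\,p^{n-2}. \tag{2.3}$$

**Proposition 7.** *There is an $\alpha>0$ such that*
$$\sum_{D\in\mathcal D_n\text{ not regular}}N(D)^{1+\alpha}=o(p^n).$$

*Proof.* For large $n$, Property (3) shows that each $D\in\mathcal D_n$ meets $f^{-n}(a)$ for only one $a\in\Sigma$. We may thus fix $a$. If $a$ is exceptional, it contributes a single disc, with $N(D)=1$. Otherwise take $C,\theta$ from Lemma 5, and choose $\alpha>0$ with $\theta p^\alpha<1$. One choice works for all $a$.

For $z\in f^{-n}(a)$, put $w_m=f^{n-m}(z)\in f^{-m}(a)$. Let $T(z)$ be the largest $m\in\{1,\dots,n\}$ with $w_m\in Z$, and let $T(z)=0$ if there is none. By Lemma 5, for $m\ge1$ at most $C\theta^mp^n$ points $z$ have $T(z)=m$.

Let $D=D(z,R)$. For $m\le n-2$, the disc $f^{n-m}(D)$ has radius at most $R^{p^2}=\varpi^2$. By (2.2) and Lemma 4,
$$f\text{ is injective on }f^{n-m}(D)\qquad\text{for }T(z)<m\le n-2. \tag{2.4}$$
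So $f^n$ has degree at most $p^{T(z)+2}$ on $D$, and $N(D)\le p^{T(z)+2}$.

Now fix $M$. We claim that for large $n$, the disc $D$ is regular whenever $T(z)\le M$. The first condition of Definition 6 holds with $b=z$, since $w_n,w_{n-1}\notin Z$. For the second, suppose $z'\in S_n\cap D$ has $f^2(z')\ne f^2(z)$. By (2.4), the points $f^{n-M}(z')$ and $f^{n-M}(z)$ are distinct. Both lie in the fixed finite set $f^{-M}(a)$, whereas their distance tends uniformly to zero by Property (3). This proves the claim.

For large $n$, the contribution of $a$ to the sum is therefore at most
$$\sum_{z:\,T(z)>M}p^{\alpha(T(z)+2)}\ \le\ Cp^{2\alpha}\,p^n\sum_{m>M}(\theta p^\alpha)^m .$$
The last series tends to zero as $M\to\infty$. ∎

## 3. Elliptic logarithms

### 3.1. Slopes

Let $\varphi=\sum c_k(z-b)^k$ be a nonzero analytic function on an annulus centered at $b$, and put $\|\varphi\|_\rho=\max_k|c_k|\rho^k$. Its *slope* at $\rho$ is
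$$s(\varphi,\rho)=-\frac{d^+\log\|\varphi\|_\rho}{d\log\rho},$$
where $d^+$ denotes the right derivative. This is the pole order of the term that dominates just outside the radius $\rho$. It is an integer, and it is nonincreasing in $\rho$.

For $D=D(b,\rho)$ we also write $s(\varphi,D)$. For a section of a line bundle, the slope is computed in any frame defined on a slightly larger disc.

**Lemma 8.** *Let $D_1,\dots,D_m$ be disjoint discs.*

(a) *If $\ell$ is a nonzero analytic section of $\mathcal O_{\mathbb P^1}(-k)$ on $\mathbb P^1\setminus\bigcup D_i$, then $\sum_i s(\ell,D_i)\ge k$.*

(b) *Suppose the $D_i$ lie in a disc $D$, and let $D^+$ be a slightly larger disc. If $\varphi\ne0$ is analytic on $D^+\setminus\bigcup D_i$, then $s(\varphi,D)\le\sum_i s(\varphi,D_i)$.*

*Proof.* Replace the $D_i$ by slightly larger open discs, so that the complement is a connected affinoid and the slopes are unchanged. On such an affinoid, a nonzero analytic function is the product of a principal unit and a rational function without poles there [FvdP, §2.2]. For a rational function, the slope at a disc is the number of poles in the disc minus the number of zeros. Both statements follow by counting zeros and poles. ∎

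### 3.2. The logarithm of a section

Let $E$ be as in Theorem 2. From now on $\Sigma$ is its set of singular fibers. Since $E$ is semistable, $\deg j=12\delta$ for a positive integer $\delta$, and
$$|\Sigma|\le12\delta. \tag{3.1}$$
The Lie algebra $\mathcal L$ of the Néron model has degree $-\delta$. We write $z=t_n$, so that $t=f^n(z)$, and put $\mathcal L_n=(f^n)^*\mathcal L\simeq\mathcal O_{\mathbb P^1}(-\delta p^n)$.

For $Q\in E(K_n)$, put
$$Q'=pQ-\operatorname{Tr}_{K_n/K_{n-1}}Q,\qquad\text{so that}\qquad Q'(z)=\sum_{f(z')=f(z)}\bigl(Q(z)-Q(z')\bigr).$$
Sums and products over fibers are taken with multiplicity.

**Proposition 9.** *There is an $n_0$, depending only on $E$ and $f$, with the following property. Let $n\ge n_0$ and $Q\in E(K_n)$, and put $\Omega=\mathbb P^1\setminus\bigcup_{D\in\mathcal D_n}D$.*

(a) *The logarithm $\ell=\log_EQ'$ is an analytic section of $\mathcal L_n$ on $\Omega$. It vanishes identically only if $Q'$ is torsion.*

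(b) *For each $D\in\mathcal D_n$ there is a meromorphic function $v$ on a slightly larger disc $D^+$ such that:*

- *the divisor of $v$ is supported on $S_n$;*
- *the norm of $v$ under $f$ is $1$;*
- *$v$ is a principal unit at all points at distance greater than $\varpi$ from $S_n$;*
- *$\ell=\log v$ on $D^+\setminus D$, in a frame of $\mathcal L_n$ over $D^+$.*

*Proof.* On each chart take a minimal Weierstrass equation $Y^2=X^3+A(t)X+B(t)$.

For $a\in\Sigma$, choose a small disc $\Delta_a$ about $a$ over which $E$ is a Tate curve $\mathbb G_m/q(t)^{\mathbb Z}$. The invariant differential of $\mathbb G_m$ gives a frame of $\mathcal L$ on all of $\Delta_a$.

Outside the $\Delta_a$, the discriminant is bounded below in absolute value. Let $t^*$ be a point there, with values in any complete algebraically closed extension $k$ of $\mathbb C_p$. Rescale the equation by a constant so that $\max(|A(t^*)|,|B(t^*)|)=1$. The scaling factors are bounded. So there is an $\varepsilon_0>0$, independent of $t^*$ and $k$, such that the rescaled equation has constant reduction on $D(t^*,\varepsilon_0)$. This reduction is smooth or nodal. In the nodal case $|j|>1$ on the disc, and $E$ is a Tate curve there, since units with constant reduction have square roots.

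By Property (3), we can choose $n_0$ so that for $n\ge n_0$ the image under $f^n$ of any disc of radius $R^{1/2}$ has radius smaller than $\varepsilon_0$ and than the radius of every $\Delta_a$.

(a) Let $z\in\Omega(k)$, and let $W$ be the open disc of radius $R$ about $z$. It misses $S_n$ and contains the fiber of $f$ through $z$. We claim that $Q(z)-Q(z')$ lies in the kernel of reduction for every $z'$ in this fiber.

Suppose first that $E$ has constant smooth reduction $\bar E$ over $W$. The residue field of a Berkovich point of $W$ is $\tilde k$ or a rational function field over $\tilde k$. As $\bar E$ contains no rational curve, the value of $Q$ at each point reduces to a closed point of $\bar E$. The preimages of closed points are open and $W$ is connected. Hence $Q$ has constant reduction, and the claim follows.

Suppose next that $E$ is a Tate curve over $W$. As $W$ is simply connected, $Q$ lifts to a unit $u$ on $W$. Such a unit is a constant times a principal unit. So $|u(z)/u(z')-1|<1$, and the claim follows again.

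Thus $p^mQ'(z)\to0$ at every point of $\Omega$. The logarithm is analytic and injective on fibers in an open neighborhood of the zero section. Locally on $\Omega$, the section $p^mQ'$ lies in that neighborhood for large $m$, and $\ell=p^{-m}\log_E(p^mQ')$. So $\ell$ is analytic. If $\ell=0$, then some $p^mQ'$ vanishes on an open set, hence identically.

(b) For some $a\in\Sigma$ we have $f^n(D^+)\subset\Delta_a$. The Berkovich space $D^+\setminus S_n$ is simply connected, so $Q$ lifts to a unit $u$ on it. A unit on a punctured disc is meromorphic at the puncture. Put
$$v(z)=\prod_{f(z')=f(z)}\frac{u(z)}{u(z')}.$$
This function lifts $Q'$ and has norm $1$. Its divisor is supported on $S_n$, because $S_n$ is a union of fibers of $f$. If $z$ is at distance greater than $\varpi$ from $S_n$, then $u$ is a unit on an open disc containing the fiber through $z$, so $|v(z)-1|<1$. On principal units, the logarithm of the Tate curve is the usual logarithm. ∎

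We can now describe the proof of Theorem 2. If $Q'$ has infinite order, the slopes of $\ell$ add up to at least $\delta p^n$, by Lemma 8. We shall see that a regular disc has slope only about $3p$, although it contains $p^2$ singular fibers. The other discs contribute $o(p^n)$ in total. For $p\ge37$ these bounds are incompatible.

Estimating slopes of $p$-adic logarithms on annuli is familiar from the Chabauty–Coleman method (see [KRZ]). The saving on regular discs comes from the fact that the divisor of $v$ has *integer* coefficients.

## 4. Local estimates

In this section $D\in\mathcal D_n$, the function $v$ is as in Proposition 9(b), and $\Phi=\log v$. We assume $\Phi\ne0$.

### 4.1. Arbitrary discs

**Proposition 10.** *For every $\alpha>0$ there is a constant $C$, depending only on $p$ and $\alpha$, such that $s(\Phi,D)\le C\,N(D)^{1+\alpha}$.*

*Proof.* Put $\mu_N=cN^{-1-\alpha/2}$, where $c>0$ is so small that $\sum_{N\ge1}\mu_N\le\log(R/r_1)$.

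Given $b\in S_n\cap D$, start with $\rho=r_1$ and let $N=N(D(b,\rho))$. If $D(b,\rho e^{\mu_N})$ contains more than $N$ points of $S_n$, replace $\rho$ by $\rho e^{\mu_N}$ and repeat. The number $N$ increases at each step. So the process ends with a disc
$$D_b=D(b,\rho e^{\mu_N})\subset D$$
whose $N$ points of $S_n$ all lie in $D(b,\rho)$.

Let $\beta$ run over these points, and let $n_\beta$ be the order of $v$ at $\beta$. Since $v$ is a principal unit on $D_b\setminus D(b,\rho)$, we have $\sum n_\beta=0$. The negative part of the Laurent series of $\Phi$ on that annulus is
$$-\sum_{k\ge1}\frac{M_k}{k\,(z-b)^k},\qquad M_k=\sum_\beta n_\beta(\beta-b)^k .$$
The $M_k$ satisfy the linear recurrence with characteristic polynomial $\prod_\beta\bigl(X-(\beta-b)\bigr)$, whose roots have absolute value at most $\rho$. Hence the maximum of $|M_k|\rho^{-k}$ is attained for some $k\le N$.

Suppose $s=s(\Phi,D_b)$ is positive. Compare the dominant term at radius $\rho e^{\mu_N}$ with the term just found. Since $1\le|1/k|\le k$ for all $k$, we obtain $s\,e^{-s\mu_N}\ge e^{-N\mu_N}$, that is,
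$$s\le N+c^{-1}N^{1+\alpha/2}\log s.$$
This implies $s\le CN^{1+\alpha}$.

The maximal discs among the $D_b$ are disjoint and cover $S_n\cap D$. Their radii exceed $\varpi$, so $\Phi$ is analytic outside them. Now apply Lemma 8(b). ∎

### 4.2. Regular discs

**Proposition 11.** *If $D$ is regular, then $s(\Phi,D)\le3p+1$.*

*Proof.* Let $b$ be as in Definition 6. Choose $D^+=D(b,R^+)$ with $R<R^+<|g(b)|$, so small that $v$ is defined on it and it contains no further point of $S_n$. Let $\sigma$ and $\pi$ be given by Lemma 4 on $D^+$.

*The configuration of singular points.* By Lemma 4 at $f(b)$, the set $f(S_n\cap D)$ consists of $p$ points at a common mutual distance $\eta\in(\varpi^2,\varpi]$. By (2.1), the set $S_n\cap D$ is then a union of $p$ orbits of $\sigma$, with representatives $b_1=b,b_2,\dots,b_p$ at mutual distance $r=\eta^{1/p}$. We have $\varpi^{2/p}<r\le r_1$. Put $\varepsilon=|\pi|/r$. Since $p\ge5$,
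$$\varepsilon^2<\varpi^{2-4/p}<\varpi. \tag{4.1}$$

*A cyclotomic action.* The affinoid
$$X=\{z\in D^+:\ |z-b_i|\ge r\text{ for all }i\}$$
is stable under $\sigma$. Let $\mathcal H$ be the space of analytic functions on $X$ annihilated by $1+\sigma+\dots+\sigma^{p-1}$, where $\sigma$ acts by pullback. The ring
$$\Lambda=\mathbb Z_p[\sigma]/(1+\sigma+\dots+\sigma^{p-1})$$
is a discrete valuation ring with uniformizer $\sigma-1$, and $(\sigma-1)^{p-1}$ is $p$ times a unit. Its fraction field $\Lambda[1/p]$ acts on $\mathcal H$. It preserves the subspace of functions that extend analytically to $D^+$.

For $r\le\rho\le R^+$, let $\|\cdot\|_\rho$ be the Gauss norm of the disc $D(b,\rho)$. Elements of $\Lambda$ do not increase this norm, so units of $\Lambda$ preserve it. The map $\sigma$ moves each point by $|\pi|$ inside an open disc of radius $\rho$. Hence
$$\|(\sigma-1)\varphi\|_\rho\le\frac{|\pi|}{\rho}\,\|\varphi\|_\rho\le\frac{\varpi}{\rho}\,\|\varphi\|_\rho. \tag{4.2}$$

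*Normalizing the logarithm.* The function $v$ is a principal unit on $X$ of norm $1$, so $\Phi\in\mathcal H$. The same applies to
$$v_i=\frac{\sigma z-b_i}{z-b_i},\qquad\lambda_i=\log v_i\in\mathcal H.$$
The divisor of $v$ has degree zero on each orbit of $\sigma$. The divisors of degree zero on the orbit of $b_i$ are generated over $\mathbb Z[\sigma]$ by the divisor of $v_i$. Therefore
$$\Phi=\sum_i a_i\lambda_i+H,$$
where $a_i\in\Lambda$ and $H\in\mathcal H$ is analytic on $D^+$.

If all $a_i$ vanish, then $s(\Phi,D)\le0$. Otherwise choose $a_{i_0}$ of least valuation, and put $c=a_{i_0}/(\sigma-1)$. Then
$$\Psi:=c^{-1}\Phi=\sum_i a_i'\,(\sigma-1)\lambda_i+H',$$
where $a_i'\in\Lambda$, $a'_{i_0}=1$, and $H'$ is analytic on $D^+$.

*The slope of $\Psi$.* Put $y(z)=\sigma z-z$, so that $v_i=1+y(z)/(z-b_i)$. Then
$$\sigma v_i-v_i=\frac{y(\sigma z)-y(z)}{\sigma z-b_i}-\frac{y(z)^2}{(\sigma z-b_i)(z-b_i)} .$$
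In the norm $\|\cdot\|_r$, the first term is at most $|\pi|^2/(Rr)<\varepsilon^2$. The second differs from $-\pi^2/(z-b_i)^2$ by less than $\varepsilon^2$. By (4.1), the logarithm of $\sigma v_i/v_i$ is dominated by its linear term. Thus
$$\Bigl\|(\sigma-1)\lambda_i+\frac{\pi^2}{(z-b_i)^2}\Bigr\|_r<\varepsilon^2 .$$
Choose integers $k_i\equiv a_i'\pmod{\sigma-1}$. Using (4.2), we get
$$\Bigl\|\Psi-H'+\pi^2\sum_i\frac{k_i}{(z-b_i)^2}\Bigr\|_r<\varepsilon^2. \tag{4.3}$$

Rescale $D(b,r)$ to the unit disc. The points $b_i$ then have distinct reductions $\bar b_i$, and $k_{i_0}\equiv1\pmod p$. So $\sum_i k_i/(\bar z-\bar b_i)^2$ is a nonzero rational function of degree at most $2p$. It vanishes at infinity to some order $\kappa\le2p$.

Write $\Psi=\sum c_k(z-b)^k$ on the annulus $r<|z-b|\le R^+$. The function $H'$ contributes no negative powers. Hence (4.3) gives
$$|c_{-\kappa}|\,r^{-\kappa}=\varepsilon^2\ge|c_{-k}|\,r^{-k}\qquad\text{for all }k\ge1.$$
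It follows that $s(\Psi,\rho)\le2p$ throughout the annulus. In particular,
$$\|\Psi\|_{r_1}\le(R/r_1)^{2p}\,\|\Psi\|_R. \tag{4.4}$$

*Returning to $\Phi$.* Up to a unit, $c=p^e(\sigma-1)^m$ with $e\in\mathbb Z$ and $0\le m\le p-2$. Up to a unit, its inverse is then $p^{-e-1}(\sigma-1)^{p-1-m}$. Put $|c|=|p|^e\varpi^m$. From (4.2) and $\varpi^{p-1}=|p|$ we obtain
$$|c|\,\rho^{\,p-1-m}\,\|\Psi\|_\rho\ \le\ \|\Phi\|_\rho\ \le\ |c|\,\rho^{-m}\,\|\Psi\|_\rho .$$
Use the upper bound at $\rho=r_1$ and the lower bound at $\rho=R$. Together with (4.4), these give
$$\frac{\|\Phi\|_{r_1}}{\|\Phi\|_R}\le(R/r_1)^{2p}\,r_1^{-m}R^{-(p-1-m)}\le(R/r_1)^{2p}\,r_1^{-(p-1)}.$$

Slopes are nonincreasing in the radius, so $s(\Phi,D)$ is at most the average slope between $r_1$ and $R$. Since $\log(R/r_1)=(1-2/p)\log(1/r_1)$, we conclude that
$$s(\Phi,D)\le2p+\frac{p(p-1)}{p-2}=3p+1+\frac2{p-2}.$$
The left side is an integer, and $p\ge5$. ∎

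## 5. Proof of the main theorem

Let $n\ge n_0$ and $Q\in E(K_n)$, and suppose that $Q'=pQ-\operatorname{Tr}Q$ has infinite order. By Proposition 9, $\ell=\log_EQ'$ is a nonzero analytic section of $\mathcal L_n$ on the connected set $\Omega$. It is therefore nonzero on the annulus just outside each $D\in\mathcal D_n$. Lemma 8(a) gives
$$\delta p^n\le\sum_{D\in\mathcal D_n}s(\ell,D).$$

We estimate the regular discs by (2.3) and Proposition 11, and the remaining discs by Propositions 7 and 10. The result is
$$\delta p^n\le(3p+1)\,|\Sigma|\,p^{n-2}+o(p^n), \tag{5.1}$$
where the error term does not depend on $Q$.

For $p\ge37$ we have $12(3p+1)<p^2$. By (3.1), it follows that $(3p+1)|\Sigma|<\delta p^2$. So (5.1) fails for all $n$ greater than some $n_1$. For such $n$ and every $Q\in E(K_n)$, the point $pQ$ differs by torsion from a point of $E(K_{n-1})$. Hence
$$E(K_\infty)\otimes\mathbb Q=E(K_{n_1})\otimes\mathbb Q .$$

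It remains to pass from finite rank to finite generation. All the fields $K_n$ have genus zero. A point of order $N$ in $E(K_n)$ gives a nonconstant map $\mathbb P^1\to X_1(N)$, so $N\le12$. Thus the torsion subgroup of $E(K_\infty)$ is finite.

We also use the theorem of Hindry and Silverman [HS], which is Lang's height conjecture over function fields of characteristic zero. In genus zero it says that a point of infinite order on a non-isotrivial elliptic curve has canonical height at least an absolute positive constant times the degree of the minimal discriminant.

Over $K_n$ this degree is $12\delta p^n$. So the canonical height, normalized relative to $K_0$, has a positive lower bound on the points of infinite order in $E(K_\infty)$. This height is a positive definite quadratic form on the finite-dimensional space $E(K_{n_1})\otimes\mathbb R$. The group $E(K_\infty)$ modulo torsion is therefore discrete in that space, and hence finitely generated. This proves Theorem 2. ∎

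When $E$ and $f$ are in good position modulo $p$, the argument also locates the level at which the rank stops growing. View the coefficients $A,B$ of a minimal Weierstrass equation as binary forms of degrees $4\delta$ and $6\delta$.

**Theorem 12.** *In the situation of Theorem 2, assume in addition that:*

- *$A$ and $B$ have coefficients in $\mathcal O$, their reductions have no common zero, and the discriminant has nonzero reduction;*
- *the points of $\Sigma$ have distinct reductions, and none of these reductions lies in the Frobenius orbit of the reduction of a critical point of $f$.*

*Then $\operatorname{rank}E(K_\infty)=\operatorname{rank}E(K_1)$.*

*Proof.* On every residue class, $E$ has constant smooth reduction or is a Tate curve. So the proof of Proposition 9 applies for all $n\ge2$.

The second assumption gives $|g|=1$ at every iterated preimage of $\Sigma$. It also shows that each $D\in\mathcal D_n$ meets only one set $f^{-n}(a)$. By Lemma 4, the map $f^{n-2}$ is injective on $f^2(D)$, so every $D\in\mathcal D_n$ is regular.

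If $Q'$ had infinite order for some $n\ge2$ and $Q\in E(K_n)$, then (5.1) would hold without its error term. This is impossible for $p\ge37$. ∎

**Example 13.** Suppose $E$ satisfies the first assumption, and its reduced discriminant is squarefree with no zero in $\mathbb P^1(\mathbb F_p)$. Then Theorem 12 applies to $f=z^p+c$ for every $c\in p\mathcal O$, since the critical points $0$ and $\infty$ reduce into $\mathbb P^1(\mathbb F_p)$.

**Remark 14.** The definition of a Frobenius lift is meant up to an integral change of coordinate on the target. That is, we allow $f=\phi\circ f_0$, where $f_0\equiv[X^p:Y^p]\pmod p$ and $\phi\in\mathrm{PGL}_2(\mathcal O)$. This is the sense in which $z^p+c$ is a Frobenius lift in Corollary 3.

The proofs above apply to such $f$ as follows. The map $\phi$ is an isometry for the chordal metric, and $f$ and $f_0$ have the same fibers and critical points. So one defines $\gamma$ and $g$ using $f_0$, and Properties (1)–(3), (2.2) and Lemma 4 hold unchanged. In Lemma 5, the reduction $\bar f$ permutes $\mathbb P^1(\mathbb F_q)$ for every finite field $\mathbb F_q$ containing its coefficients, so every residue class is still periodic. Nothing else in the proof of Theorem 2 uses the form of $f$. In Theorem 12, the Frobenius orbit is replaced by the orbit under $\bar f$, and Example 13 then applies to every $c\in\mathbb Z_p$ as well.
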